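\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sa}{\mathsf a}
\newcommand{\sm}{\mathsf m}
\newcommand{\sH}{\mathsf H}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\dr}{\mathrm{dr}}
\DeclareMathOperator{\Hom}{Hom}
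\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hecke}{Hecke}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\newcommand{\paperpart}[1]{\par\bigskip\begin{center}\bfseries #1\end{center}\medskip}

\title[Hall and Coulomb actions on quasimap critical cohomology]{Hall and Coulomb actions on quasimap critical cohomology agree at every base point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botta and Tamagni constructed actions of a shifted Yangian and of a quantized Coulomb branch on the critical cohomology of based quasimaps to a Nakajima quiver variety. They conjectured that the two actions are compatible, and proved this when the base point is polarized. We remove that hypothesis.
\begin{itemize}
\item We prove the conjecture for every quiver and every base point, for the Yangian and for the whole loop-nilpotent Hall algebra, without localizing equivariant parameters. We also prove its conjectured refinement at the level of sheaves.
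\item We show that the critical cohomology can be dimensionally reduced at every base point. It is the Borel--Moore homology of a real half-space in the stack of based maps to $N/G$.
\end{itemize}
Both results rest on a comparison of the critical charts defined by different resolutions of a vector bundle on $\PP^1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a Nakajima variety for an arbitrary quiver $Q$, with gauge group $G$ and space of framed representations $N$. Let $\QM_d$ be the space of degree $d$ quasimaps from $\PP^1$ to $X$ whose value at $\infty$ is a fixed point $\xi\in X$. Botta and Tamagni \cite{BT} study the cohomology of its Donaldson--Thomas sheaf,
\[
\mathbb V^\xi=\bigoplus_d H_T(\QM_d,\varphi_d),
\]
using two presentations of $\QM_d$ as a critical locus. The \emph{quiver model} \cite{T} comes from Beilinson's resolution, and carries actions of a cohomological Hall algebra and of a shifted Yangian. The \emph{\v Cech model} carries an action of the quantized Coulomb branch $\mathcal C_{G,N}$ of \cite{BFN}. All these algebras act by Hecke modifications, but in different ambient spaces. Their compatibility is \cite[Conj.~B]{BT}.

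The conjecture is proved in \cite[Thm.~G]{BT} when $\xi$ is \emph{polarized}, meaning that it lies in $N/G$ for some orientation of $Q$. In that case $\mathbb V^\xi$ is a Borel--Moore homology, and the actions can be compared there. The hypothesis is restrictive: for $n\ge2$, only two of the torus fixed points of $\mathrm{Hilb}_n(\C^2)$ satisfy it.

We compare the two models directly. Over the stack of bundles, each potential is affine in each of two sets of variables, and each arises from an embedding of one and the same bundle into an acyclic bundle. Two such embeddings are dominated by their direct sum, and this construction is compatible with Hecke modifications.

\subsection{Hecke operators in the two models}
Let $z$ be the coordinate on $\PP^1$. For $k\in\mathbb N^{Q_0}$, let $\Hecke_{d,k}$ parametrize inclusions $\cV'\subset\cV$ of based quasimaps, of degrees $d+k$ and $d$, whose quotient $K=\cV/\cV'$ is killed by $z$. It has proper projections $p$ to $\QM_d$ and $p'$ to $\QM_{d+k}$. The Hall correspondence of the quiver model and the minuscule monopole correspondences of the \v Cech model define morphisms
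\[
\sa^+,\ \sm^+\colon p^*\varphi_d\to p'^!\varphi_{d+k},\qquad
\sa^-,\ \sm^-\colon p'^*\varphi_{d+k}\to p^!\varphi_d ,
\]
recalled in \S\ref{ss:hecke}. To compare them one must identify the vanishing cycle sheaves of the two models. The identification in \cite[\S4.1]{BT} depends on an isomorphism of orientations, and is specified only up to a sign in each degree $d$. We write $v$ for the dimension vector of $X$ and $\sQ$ for the adjacency matrix of $Q$.

\begin{thmx}\label{A}
Let $\xi\in X$ be arbitrary. The sign of the identification can be fixed in each degree so that, for all $d$ and $k$,
\[
\sm^+=(-1)^{(d+v)^T\sQ k}\,\sa^+,\qquad \sm^-=(-1)^{k^T\sQ(d+k)}\,\sa^- .
\]
\end{thmx}

The first sign is the twist with which the Hall algebra is made to act in \cite[\S1.4.6]{BT}. For $k=\delta_i$, Theorem~\ref{A} is the sheaf-theoretic conjecture that ends \cite[\S3.2.1]{BT}.

\subsection{Hall algebras, Yangians, and Coulomb branches}
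Let $\mathcal H$ be the $\omega$-nilpotent Hall algebra of the tripled quiver and $\mathbf Y$ the shifted Yangian, both in the sign-twisted forms used in \cite[\S3.2.1]{BT}. There are algebra morphisms $\theta\colon\mathcal H\to\mathcal C_{G,N}$ and $\phi\colon\mathbf Y\to\mathcal C_{G,N}$ \cite[Thm.~F]{BT}. We recall them, and fix their normalizations, in \S\ref{s:algebras}.

\begin{thmx}\label{B}
Let $\xi\in X$ be arbitrary, and identify the two models as in Theorem~\ref{A}.
\begin{enumerate}
\item The action of $\mathcal H$ on $\mathbb V^\xi$ is the composition of $\theta$ with the Coulomb action.
\item The action of $\mathbf Y$ on $\mathbb V^\xi$ is the composition of $\phi$ with the Coulomb action.
\end{enumerate}
\end{thmx}

This is \cite[Conj.~B]{BT} in full. No equivariant parameter is inverted and $\mathbb V^\xi$ may have torsion. For this reason part (1) needs Theorem~\ref{A} for all $k$, and not only for $k=\delta_i$.

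\subsection{Dimensional reduction at an arbitrary base point}
The other half of \cite[Thm.~G]{BT} also survives. Write $\xi=(x,y)\in N\oplus N^*$. Let $Z_d$ be the stack of degree $d$ maps $\PP^1\to N/G$ based at $x$. Its points are bundles $\cV$ trivialized at $\infty$, with a section $n=x+n_1z^{-1}+\cdots$ of the associated bundle $\cN$. The moment map equation makes $\psi=\langle y,n_1\rangle$ a well-defined function on $Z_d$.

\begin{thmx}\label{C}
For every $\xi\in X$ there is a canonical isomorphism
\[
H^j_T(\QM_d,\varphi_d)\;\cong\;H^{\BM,T}_{\deg\cN-j}\big(\{\re\psi\le0\}\subset Z_d\big).
\]
Under it, the dressed monopole operators $M^\pm_{k,g}$ of \S\ref{ss:hecke} act by virtual pullback and proper pushforward along the Hecke correspondences between the stacks $Z_d$.
\end{thmx}

If $y=0$ then $\psi=0$, and we recover the isomorphism of \cite[Thm.~G]{BT}.

\subsection{Further directions and related works}
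\subsubsection{Lagrangian classes}
It is suggested in \cite{BT} that the compatibility should follow from Joyce's conjecture \cite[Conj.~1.1]{JS}. We neither use nor prove that conjecture. Proposition~\ref{p:indep} is a small, linear instance of the chart independence that it predicts. For untwisted shifted cotangent stacks, related statements are due to Kinjo \cite{K} and Khan--Kinjo \cite{KK}.

\subsubsection{Generators}
Jindal and Negu\c t \cite{JN} found generators for $\mathcal H$ by shuffle algebra methods, under a genericity assumption on the torus. Lemma~\ref{l:gen} is their generation statement. We include a geometric proof, in the spirit of \cite{SV}, because we allow any torus.

\subsubsection{Springer theory}
Theorem~\ref{C} is a case of deformed dimensional reduction in the sense of Davison--P\u adurariu \cite{DP}, though we prove it directly. Hilburn--Kamnitzer--Weekes \cite{HKW} built Coulomb branch modules from points of $N/G$, and noted that their method misses the other fixed points of $X$. Varagnolo and Vasserot \cite{VV} identify quasimap modules with microlocal modules at homogeneous polarized points, and conjecture the same at all homogeneous points. Theorem~\ref{C} may help with their conjecture, which we do not prove here.

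\subsection{Structure of the paper}
Part 1 develops the charts and recognizes the two models among them. Part 2 proves Theorems~\ref{A} and~\ref{B}. Part 3 proves Theorem~\ref{C}. Appendix~\ref{app} lists the standard sheaf operations that we use.

\subsection{Conventions}
\begin{itemize}
\item Coefficients are rational, and cohomological shifts are mostly suppressed.
\item $T$ is any subtorus of the Calabi--Yau torus of \cite{BT} that fixes $\xi$. It may be trivial. Everything is $T$-equivariant, and we often drop $T$.
\item For a sheaf on $B\times\PP^1$, the symbol $H^i$ means cohomology along $\PP^1$.
\item Sections of \cite{BT} are cited as Part.Section.Subsection.
\end{itemize}

\paperpart{PART 1. CRITICAL MODELS AS CHARTS}

\section{Setup}

\subsection{Based quasimaps}
For each vertex $i$ of $Q$, add a frozen vertex $i'$ and an arrow $i\to i'$. Fix vector spaces $V_i$ of dimension $v_i$, and let $V_{i'}$ be the framing space. Sums over arrows $a\colon i\to j$ include the new arrows, but $\sQ$ counts only the arrows of $Q$. Put
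\[
G=\prod_{i\in Q_0}\GL(V_i),\qquad N=\bigoplus_a\Hom(V_i,V_j),\qquad N^*=\bigoplus_a\Hom(V_j,V_i).
\]
The base point $\xi=(x,y)$ satisfies the moment map equation $\langle y,\mathfrak g\cdot x\rangle=0$. It is stable: it has no nonzero subrepresentation that vanishes at the frozen vertices. In the notation of \cite[Part 1]{BT}, $x=(\xi_2,\jmath)$ and $y=(-\xi_3,\iota)$.

Let $\Bun_d$ be the smooth connected stack, of dimension zero, of tuples $\cV$ of bundles on $\PP^1$ of degree $-d$ with $\cV|_\infty=V$. At frozen vertices the bundles are trivial and fixed. Let $B_d\subset\Bun_d$ be the open substack, of finite type, where $H^0(\cV(-\infty))=0$. Put
\[
\cN=\bigoplus_a\sHom(\cV_i,\cV_j),\qquad \cE=\cN^*=\bigoplus_a\sHom(\cV_j,\cV_i).
\]
A point of $\QM_d$ consists of $\cV$ and sections $n$ of $\cN$ and $\eta$ of $\cE$, with values $x$ and $y$ at $\infty$, satisfying the moment map equation. Stability forces $\cV\in B_d$ \cite[\S1.4.1]{BT}.

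\subsection{The quiver model}
For $\cV\in B_d$ put $U=H^1(\cV(-\infty))$ and $F=H^1(\cV(-2\infty))$, with their natural $T$-linearizations. There are exact sequences, functorial in $\cV$,
\begin{equation}\label{e:beil}
0\to V\to F\xrightarrow{\ \pi\ }U\to0,\qquad
0\to\cV\to F\otimes\cO\xrightarrow{z\pi-\beta}U\otimes\cO(\infty)\to0 .
\end{equation}
Let $M^q_d\to B_d$ parametrize maps $n_a\colon F_i\to F_j$ and $\eta_a\colon F_j\to F_i$ that restrict to $x_a$ and $y_a$ on $V$. Choose a splitting $F=U\oplus V$. It turns $\beta=(B_1,I)$ into an endomorphism of $F$, and we set
\begin{equation}\label{e:Wq}
W=\sum_a\tr\, n_a(\beta_i\eta_a-\eta_a\beta_j).
\end{equation}
This is the potential of \cite[\S1.3.2]{BT}, as one sees by substituting
\[
n_a=\begin{pmatrix}B_2&0\\J_3&\xi_2\end{pmatrix},\qquad
\eta_a=\begin{pmatrix}-B_3&0\\J_2&-\xi_3\end{pmatrix},
\]
and $n_a=(\alpha,\jmath)$, $\eta_a=(0,\iota)^T$ for the framing arrows. The semistable locus there is defined by $\C\langle B_1,B_2,B_3\rangle I(V)=U$, and $M_d^q$ is its open part where $\C[B_1]I(V)=U$. The critical locus lies in this open part. It is identified with $\QM_d$ by taking the maps that $n$ and $\eta$ induce on $F$.

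\subsection{The \v Cech model}
For large $m$ and $l$, let $M_d^{m,l}\to B_d$ parametrize
\[
\eta\in H^0\big(\cE(m\cdot0+(l-2)\infty)\big),\qquad n_0\in\cN|_{m\cdot0},\qquad n_\infty\in\cN|_{l\infty}\ \text{ with }\ n_\infty(\infty)=x,
\]
with potential
\[
W=\Res_0\langle\eta,n_0\rangle dz+\Res_\infty\langle\eta-y,n_\infty\rangle dz .
\]
The last term is computed in any local trivialization extending the given one at $\infty$. This is the finite approximation of \cite[\S2.3.2]{BT}. Its critical locus is identified with $\QM_d$ by restricting sections, and the same holds over any larger finite type open substack of $\Bun_d$. When $m$ and $l$ increase, the vanishing cycle sheaves are identified by pulling back along the projection of the $n$-variables and pushing forward along the inclusion of the $\eta$-variables \cite[\S2.4.1]{BT}.

\section{Biaffine models}

Let $B$ be a smooth stack of finite type.

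\begin{definition}
A \emph{biaffine model} over $B$ is a product $M=P\times_BP^\vee$ of affine bundles, with a function $W$ that is fibrewise affine in each variable. Its \emph{rank} is $r=\rk P$. A \emph{morphism} $u\colon M_1\to M_2$ is a pair of affine maps $u\colon P_1\to P_2$ and $u^\vee\colon P_2^\vee\to P_1^\vee$ such that $W_2(u\eta,n)=W_1(\eta,u^\vee n)$.
\end{definition}

Let $Y\subset P$ be the locus where $W(\eta,-)$ is constant on the fibre, and $Z\subset P^\vee$ the locus where $W(-,n)$ is. The sheaf $\varphi_M=\varphi_W\QQ_M[\dim M]$ is supported on the fibrewise critical locus $Y\times_BZ$.

A morphism $u$ gives a smooth correspondence $L(u)=P_1\times_BP_2^\vee$ between $M_1$ and $M_2$, compatible with the potentials. By Appendix~\ref{app} it defines a class $[u]$ from $\varphi_{M_1}$ to $\varphi_{M_2}$, and a class $[u]^t$ in the opposite direction. Since $u(Y_1)\subset Y_2$ and $u^\vee(Z_2)\subset Z_1$, both classes live on $Y_1\times_BZ_2$.

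\begin{lemma}\label{l:func}
We have $[u'u]=[u'][u]$ and $[u'u]^t=[u]^t[u']^t$.
\end{lemma}
\begin{proof}
The maps from $P_1\times_BP_2^\vee$ and $P_2\times_BP_3^\vee$ to $P_2\times_BP_2^\vee$ are transverse, with fibre product $P_1\times_BP_3^\vee$. Apply (A3).
\end{proof}

Call $u$ a \emph{stabilization} if one of $u,u^\vee$ is fibrewise injective, the other is fibrewise surjective, and the bilinear part of the potential pairs the cokernel of the first perfectly with the kernel of the second.

\begin{lemma}\label{l:stab}
A stabilization identifies the fibrewise critical loci. The class $[u]$ is an isomorphism $\varphi_{M_1}\to\varphi_{M_2}$, and $[u]^t=(-1)^{r_1+r_2}[u]^{-1}$.
\end{lemma}
\begin{proof}
The assertions concern morphisms of perverse sheaves, so they are local on $B$. Locally we can split the affine bundles and complete the square. The larger model then becomes
\[
\big(P\times A,\ P^\vee\times A^*,\ W+\langle a,a^*\rangle\big),
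\]
where $M=(P,P^\vee,W)$ is the smaller one. The morphism $u$ becomes the inclusion $\mathsf i$ of $M$ or the projection $\mathsf p$ onto $M$. We have $\mathsf p\mathsf i=1$, $L(\mathsf i)=M\times A^*$ and $L(\mathsf p)=M\times A$.

By Thom--Sebastiani, $[\mathsf i]$ and $[\mathsf p]^t$ are given by the Thom classes of the subspaces $A^*$ and $A$ in the cohomology of the pair $(A\oplus A^*,\{\re\langle a,a^*\rangle>0\})$. This pair retracts onto $(\Delta,\Delta\setminus0)$, where $\Delta=\{a^*=\bar a\}$. Orient $\Delta$ by the coordinate $a$. The two Thom classes restrict to $1$ and $(-1)^{\dim A}$ times the generator.

Hence $[\mathsf i]$ is an isomorphism and $[\mathsf p]^t=(-1)^{\dim A}[\mathsf i]$. The rest follows from $[\mathsf p][\mathsf i]=1$ and $[\mathsf i]^t[\mathsf p]^t=1$.
\end{proof}

\section{Charts from acyclic embeddings}

\subsection{Construction}
A \emph{pointed bundle} over $B$ is a vector bundle $\cE$ on $B\times\PP^1$, a section $y$ of $\cE|_\infty$, and a fibrewise affine function $\ell$ on
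\[
J=\{\eta\in\cE|_{2\infty}:\eta(\infty)=y\}.
\]
The linear part of $\ell$ is $\Res_\infty\langle-,x\rangle dz$ for a unique section $x$ of $\cE^*|_\infty$. Morphisms of pointed bundles are required to be isomorphisms near $\infty$ that preserve $y$ and $\ell$.

Our main example is $\cE=\cN^*$ with $\ell(y+\eta_1z^{-1})=-\langle\eta_1,x\rangle$. A change of trivialization over $2\infty$ changes $\eta_1$ by an element of $\mathfrak g\cdot y$, so $\ell$ is well defined.

\begin{definition}
A \emph{chart} for $\cE$ is a map $\cE\to\cF$ to a vector bundle, injective on the fibres over $B\times\infty$, such that $H^1(\cF_b(-\infty))=0$ for all $b\in B$. A morphism of charts is a map $\cF_1\to\cF_2$ that restricts to a morphism of pointed bundles.
\end{definition}

For a chart, $\cE_b\to\cF_b$ is injective for all $b$. So the quotients below are flat over $B$ and have no $H^1$, and
\[
A=H^0(\cF(-\infty)),\qquad C=H^0\big(\cF(-\infty)/\cE(-2\infty)\big)
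\]
are vector bundles. At each point of $B$ there is an exact sequence
\begin{equation}\label{e:AC}
0\to H^0(\cE(-2\infty))\to A\to C\to H^1(\cE(-2\infty))\to0 .
\end{equation}
Let $P\subset H^0(\cF)$ and $\Pi\subset H^0(\cF/\cE(-2\infty))$ consist of the sections with value $y$ at $\infty$. They are torsors under $A$ and $C$. There is an affine map $P\to\Pi$, written $\eta\mapsto\bar\eta$, and $J$ is an affine subbundle of $\Pi$. Define
\[
P^\vee=\{\text{affine functions on $\Pi$ extending }\ell\},\qquad W(\eta,n)=n(\bar\eta).
\]
This is a biaffine model $M(\cE,\cF)$, and morphisms of charts induce morphisms of models. Taking linear parts identifies $P^\vee$ with the functionals on $C$ that extend the linear part of $\ell$.

The locus $Y$ is given by $\bar\eta\in J$, and $Z$ by the vanishing of the linear part of $n$ on $A$. By \eqref{e:AC} and Serre duality with respect to $dz$,
\begin{equation}\label{e:YZ}
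Y=\{\eta\in H^0(\cE):\eta(\infty)=y\},\qquad Z=\{n\in H^0(\cE^*):n(\infty)=x\}.
\end{equation}
These descriptions are compatible with morphisms of charts. Thus the spaces on which $\varphi_M$, $[u]$ and $[u]^t$ live do not depend on the charts.

\subsection{Independence of the chart}
If $\cF_1$ and $\cF_2$ are charts for $\cE$, so is the diagonal map to $\cF_1\oplus\cF_2$. The projection $\mathsf p_1$ to $\cF_1$ is surjective on $A$ and on $C$, with kernel $H^0(\cF_2(-\infty))$ in both cases. So $\mathsf p_1$ is a stabilization, and likewise $\mathsf p_2$. Define
\[
\kappa=[\mathsf p_2][\mathsf p_1]^{-1}\colon\varphi_{M(\cE,\cF_1)}\xrightarrow{\ \sim\ }\varphi_{M(\cE,\cF_2)}.
\]

\begin{proposition}\label{p:indep}
The isomorphisms $\kappa$ are transitive. Use them to identify the sheaves of all charts for a given pointed bundle. Then, for a morphism of charts $u\colon(\cE_1,\cF_1)\to(\cE_2,\cF_2)$ of ranks $r_1$ and $r_2$, the classes
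\[
[u]\qquad\text{and}\qquad(-1)^{r_1+r_2}[u]^t
\]
depend only on the map $\cE_1\to\cE_2$. In particular $[u]=\kappa$ if that map is the identity.
\end{proposition}
\begin{proof}
Transitivity follows from Lemma~\ref{l:func}, applied to the projections from a sum of three charts.

Let $\tilde u\colon(\cE_1,\tilde\cF_1)\to(\cE_2,\tilde\cF_2)$ lie over the same map as $u$. Then $u\oplus\tilde u$ is a morphism between the direct sum charts. Writing $\mathsf p$ for the projections to $\cF_1$ and $\cF_2$, we have $\mathsf p\circ(u\oplus\tilde u)=u\circ\mathsf p$. Lemma~\ref{l:func} gives
\[
[\mathsf p][u\oplus\tilde u]=[u][\mathsf p],\qquad [u\oplus\tilde u]^t[\mathsf p]^t=[\mathsf p]^t[u]^t .
\]
In the second identity, replace each $[\mathsf p]^t$ by $\pm[\mathsf p]^{-1}$ as in Lemma~\ref{l:stab}. This shows that both classes in the statement are the same for $u$ and for $u\oplus\tilde u$. The same holds for $\tilde u$.
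\end{proof}

\section{The quiver and \v Cech models as charts}

\subsection{The \v Cech chart}
For large $m$, the inclusion $\cE\subset\cE(m\cdot0)$ is a chart. Here $\Pi=\cE(m\cdot0)/\cE\times J$, so $P^\vee=\cN|_{m\cdot0}$ by residues. The resulting model $M_d^m$ has potential $\Res_0\langle\eta,n_0\rangle dz+\ell(\eta)$, where now $\eta(\infty)=y$. The identification \eqref{e:YZ} is restriction of sections.

Including the $\eta$-variables and forgetting $n_\infty$ defines a morphism $\rho\colon M^m_d\to M^{m,l}_d$. Its cokernel is $\cE((l-2)\infty)/\cE(-\infty)$, because $H^1(\cE(m\cdot0-\infty))=0$. The residue at $\infty$ pairs this perfectly with $\cN(-\infty)/\cN(-l\infty)$. So $\rho$ is a stabilization, and it raises the rank by $(l-1)\dim N$.

The transition maps of the \v Cech model are the classes of the evident morphisms $M_d^{m,l}\to M_d^{m',l'}$, and these commute with $\rho$. We may therefore use $[\rho]$ to identify the \v Cech sheaf with $\varphi_{M_d^m}$. By Proposition~\ref{p:indep}, the transition maps become $\kappa$.

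\subsection{The quiver chart}
\begin{lemma}\label{l:quiver}
The embedding $\cE\subset\cF=\bigoplus_a\sHom(\cV_j,F_i\otimes\cO)$ is a chart over $B_d$, of rank $r_d=(d+v)^T\sQ d$. Its model is $M_d^q$, and \eqref{e:YZ} induces the usual identification of the critical locus with $\QM_d$.
\end{lemma}
\begin{proof}
Dualizing \eqref{e:beil} gives $H^0(\cV^*)=F^*$, $H^0(\cV^*(-\infty))=U^*$ and $H^1(\cV^*(-\infty))=0$. So $\cF$ is a chart, $A=\bigoplus_a\Hom(U_j,F_i)$, and $P$ is the space of maps $\eta_a$ in $M^q_d$. This gives the rank.

Consider the summand of one arrow. An element of $C$ is determined by its image in $H^0((\cF/\cE)(-\infty))=\Hom(F_j,U_i)$ and by its leading coefficient at $\infty$, which lies in $\Hom(V_j,F_i)$. The only condition is that the two agree in $\Hom(V_j,U_i)$. Hence
\begin{equation}\label{e:C}
C=\Hom(F_j,F_i)/\Hom(U_j,V_i),
\end{equation}
naturally in the two bundles $\cV_i$ and $\cV_j$. Under the pairing $-\tr(n\sigma)$, the space $P^\vee$ consists of the maps $n\colon F_i\to F_j$ that restrict to $x$.

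Split $F=U\oplus V$. Near $\infty$, the projection $\cV\to V\otimes\cO$ is a trivialization, with inverse $1+z^{-1}I+O(z^{-2})$. Let $\sigma_0\in J$ be the constant jet $y$ in this trivialization, so that $\ell(\sigma_0)=0$. For $\eta\in P$, the element $\bar\eta-\sigma_0\in C$ has leading coefficient $\eta I_j-I_iy$. Its image in $\Hom(F_j,U_i)$ is $(z\pi-\beta_i)\eta|_{\cV_j}=\pi(\eta\beta_j-\beta_i\eta)$. So it is the class of $\eta\beta_j-\beta_i\eta$ in \eqref{e:C}, and the potential of the chart is \eqref{e:Wq}.

The last assertion is clear for $Y$. For $Z$, let $n\colon\cV_i\to\cV_j$ induce $\hat n\colon F_i\to F_j$. Since $\hat n$ is compatible with $\beta$, the functional $-\tr(\hat n\sigma)$ kills the image of $A$. It therefore descends to $H^1(\sHom(\cV_j,\cV_i)(-2\infty))$, and we must show that it is the Serre pairing with $n$.

Both pairings are natural in $\cV_i$ and $\cV_j$. Since bundles on $\PP^1$ split, it is enough to treat the identity map of a line bundle. In that case $H^1$ is spanned by the image of $z^{-1}\in\cO(-\infty)|_\infty$, on which both functionals equal $-1$.
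\end{proof}

\subsection{Comparison with the Donaldson--Thomas sheaf}
Let $\kappa_d$ be the isomorphism $\kappa$ from the quiver chart to the \v Cech chart. It is an isomorphism of sheaves on $\QM_d$.

\begin{proposition}\label{p:DT}
Up to a sign depending only on $d$, the isomorphism $\kappa_d$ is the identification of \cite[\S4.1]{BT}.
\end{proposition}
\begin{proof}
That identification is the gluing isomorphism of \cite[Thms.~5.4 and 6.9]{BBDJS}, extended to stacks in \cite{BBBBJ}. It is associated with an isomorphism between the canonical orientations $\det T_M$ of the two models. Locally, one computes it by embedding both models in a third whose potential differs from theirs by nondegenerate quadratic forms, and applying Thom--Sebastiani.

By the proof of Lemma~\ref{l:stab}, the maps $[\mathsf p_1]$, $[\mathsf p_2]$ and $[\rho]$ have exactly this form. The isomorphisms of orientations come from the canonical trivializations of the lines $\det A\otimes\det A^*$. So $\kappa_d$ is the gluing isomorphism for an isomorphism of orientations pulled back from $B_d$. The one in \cite[App.~C]{BT} is built from determinants of resolutions, so it too is pulled back from $B_d$.

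The ratio of the two is a regular function on $B_d$ whose square is $1$ on $\QM_d$. The balanced bundles form a dense open substack of $B_d$, which is a gerbe over a product of Grassmannians. Hence the ratio is constant.
\end{proof}

From now on the two models are identified by
\begin{equation}\label{e:Phi}
\Phi_d=(-1)^{r_d}\kappa_d,\qquad r_d=(d+v)^T\sQ d .
\end{equation}

\paperpart{PART 2. COMPATIBILITY OF THE ACTIONS}

\section{Hecke operators}

\subsection{The two correspondences}\label{ss:hecke}
Let $\mathsf B$ be the stack of inclusions $\cV'\subset\cV$, with $\cV\in B_d$ and $\cV'\in B_{d+k}$, whose quotient $K$ is killed by $z$. It is empty unless $k\le v$. Its maps to $B_d$ and $B_{d+k}$ are open parts of Grassmannian bundles, so they are smooth. Primes refer to $\cV'$.

The long exact sequences identify $K$ with the kernels of the surjections $F'\to F$ and $U'\to U$, and $\beta'(K)=0$. Conversely, by \eqref{e:beil} and the snake lemma, every subspace $K\subset\ker\beta'$ with $K\cap V=0$ arises in this way.

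\emph{The Hall correspondence} $L^q\to\mathsf B$ parametrizes the points $(\eta',n')$ of $M^q_{d+k}$ that preserve $K$. It maps to $M_d^q$ by passing to $F=F'/K$. This is the correspondence of \cite[\S1.4.2]{BT}, restricted to $M^q_{d+k}$ and to the locus where the tripling loops vanish on $K$. We set $\sa^+=[L^q]$, and let $\sa^-$ be the class in the opposite direction.

\emph{The monopole correspondence} $L^+\to\mathsf B$ parametrizes triples $(\eta,n_0,n_\infty)$. Here $\eta$ and $n_\infty$ are as in $M_d^{m,l}$, and
\[
n_0\in(\cN\cap\cN')/\cN'(-m'\cdot0),\qquad m'\gg m .
\]
It maps to $M_d^{m,l}$ and to $M_{d+k}^{m',l}$, and we set $\sm^+=[L^+]$. Exchanging the roles of $\cV$ and $\cV'$ defines $\sm^-$. By (A2), all four classes live on $\Hecke_{d,k}$.

Let $\lambda_k$ be the coweight of $G$ with components $(1^{k_i},0^{v_i-k_i})$, and let $\lambda_k^*=-w_0\lambda_k$. For $g\in H_{\GL_k\times T}$ we have the dressed monopole operators
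\[
M^+_{k,g}=g(K)\cap[\mathcal R_{\lambda_k}],\qquad M^-_{k,g}=g(K)\cap[\mathcal R_{\lambda_k^*}].
\]
Here $K$ is the quotient of the larger lattice by the smaller, and both operators are zero unless $k\le v$. The description of their action in \cite[\S2.4.4]{BT}, read in the approximations of \cite[\S2.4.3]{BT}, is
\begin{equation}\label{e:mono}
M^\pm_{k,g}\ \text{ acts on }\mathbb V^\xi\text{ by the class }\ g(K)\,\sm^\pm .
\end{equation}

\subsection{Proof of Theorem~\ref{A}}
By (A4) we may pull both models back to $\mathsf B$. There we have maps of pointed bundles
\begin{equation}\label{e:cospan}
\cE\longrightarrow\cE^+\longleftarrow\cE',\qquad \cE^+=\cE+\cE'=(\cN\cap\cN')^* .
\end{equation}
A local basis of $\cV$ adapted to $\cV'$ shows that $\cE^+$ is a vector bundle. It also shows that the summand of $\cE^+/\cE'$ for an arrow $i\to j$ has length $k_i(v_j-k_j)$.

In the next two lemmas, $u$ and $u'$ denote morphisms of charts that lie over the two maps \eqref{e:cospan} and have a common target.

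\begin{lemma}\label{l:coul}
We have $\sm^+=[u']^t[u]$ for a choice of charts in which $u'$ preserves the rank. We have $\sm^-=[u]^t[u']$ for a choice in which $u$ preserves the rank. In both cases the charts for $\cE$ and $\cE'$ are \v Cech charts.
\end{lemma}

\begin{lemma}\label{l:hall}
Take the quiver charts for $\cE$ and $\cE'$. There is a chart for $\cE^+$, of rank $r^+=(d+v)^T\sQ(d+k)$, for which $\sa^+=[u']^t[u]$ and $\sa^-=[u]^t[u']$.
\end{lemma}

We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{A}]
Identify the sheaves by $\kappa$. Proposition~\ref{p:indep} and the two lemmas give
\[
\sm^+=(-1)^{r_{d+k}+r^+}\sa^+,\qquad \sm^-=(-1)^{r_d+r^+}\sa^- .
\]
Passing from $\kappa$ to $\Phi$ multiplies both signs by $(-1)^{r_d+r_{d+k}}$. Now
\[
r^+-r_d=(d+v)^T\sQ k,\qquad r_{d+k}-r^+=k^T\sQ(d+k).
\]
By Proposition~\ref{p:DT}, $\Phi_d$ is the identification of \cite{BT} for one choice of its sign.
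\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:coul}]
Use the charts
\[
\cE\subset\cE(m\cdot0),\qquad \cE^+\subset\cE'(m'\cdot0),\qquad \cE'\subset\cE'(m'\cdot0),
\]
and let $u,u'$ be the inclusions. The last two charts have the same space $P$, and $P^{+\vee}=(\cN\cap\cN')/\cN'(-m'\cdot0)$. So $L(u')=M^+$, and the composite correspondence is $L(u)=P\times_{\mathsf B}P^{+\vee}$. This is $L^+$ with the variables at $\infty$ removed.

The same description applies to $L^+$ itself, using the three models with the variables at $\infty$ restored. The stabilizations $\rho$ commute with $u$ and $u'$, and they all raise the rank by the same amount. By Lemmas~\ref{l:func} and~\ref{l:stab}, $[\rho]$ intertwines both $[u]$ and $[u']^t$ with their counterparts. The argument for $\sm^-$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:hall}]
We treat one arrow $i\to j$ at a time. The maps $\cV'\to\cV$ and $F'\to F$ give a commutative square
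\[
\begin{array}{ccc}
\cF^-=\sHom(\cV_j,F'_i\otimes\cO)&\longrightarrow&\cF'=\sHom(\cV'_j,F'_i\otimes\cO)\\[2pt]
\big\downarrow&&\big\downarrow\,u'\\[2pt]
\cF=\sHom(\cV_j,F_i\otimes\cO)&\xrightarrow{\ \ u\ \ }&\cF^+=\sHom(\cV'_j,F_i\otimes\cO).
\end{array}
\]
Regard $\cF^-$ as a chart for $\sHom(\cV_j,\cV_i')$. Regard $\cF^+$ as a chart for $\cE^+\subset\sHom(\cV_j',\cV_i)$. The space $P^+$ consists of the maps $F_j'\to F_i$ that restrict to $y$, which gives the rank $r^+$.

The map $P'\to P^+$ is surjective. Hence $L(u)$ and $L(u')$ are transverse over $M^+$, with fibre product
\[
(P\times_{P^+}P')\times_{\mathsf B}P^{+\vee}.
\]
The first factor is the space of maps $\eta'$ with $\eta'(K_j)\subset K_i$. It remains to identify the second.

The map $A'\to A^+$ is surjective. So is the map $H^1(\cE'(-2\infty))\to H^1(\cE^+(-2\infty))$, because $\cE^+/\cE'$ is torsion. By \eqref{e:AC}, the map $C'\to C^+$ is surjective, and its kernel has rank
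\[
(\rk A'-\rk A^+)+\operatorname{length}(\cE^+/\cE')=k_i(d_j+k_j)+k_i(v_j-k_j)=\dim\Hom(F_j,K_i).
\]
Formula \eqref{e:C} applies to $C^-$, $C$ and $C'$. It shows that $\Hom(F_j,K_i)\subset C^-$ maps to zero in $C$, and hence in $C^+$. It also shows that this space injects into $C'$, because $K_i\cap V_i=0$. So $\Hom(F_j,K_i)$ is the kernel of $C'\to C^+$.

Dually, $P^{+\vee}$ embeds in $P'^\vee$ as the space of maps $n'$ with $n'(K_i)\subset K_j$. Let $n\in P^\vee$ be the image of such an $n'$. By the square, $n$ and $n'$ give the same element of $\Hom(F_i',F_j)$. So $n$ is the map induced by $n'$ on the quotients.

The fibre product is therefore $L^q$, with its two projections. Both identities follow from (A3).
\end{proof}

\section{From Hall algebras to Coulomb branches}\label{s:algebras}

\subsection{Generators of the Hall algebra}
Let $\mathfrak C_k$ be the stack of representations of $Q$ in torsion $\C[[z]]$-modules of length $k$. Dimensional reduction \cite{D} identifies $\mathcal H$ with $\bigoplus_kH^{\BM}_T(\mathfrak C_k)$ \cite[\S1.2.7]{BT}. The product on the latter is virtual pullback followed by pushforward along the stack of extensions.

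Let $\mathfrak M_k\subset\mathfrak C_k$ be the smooth closed substack where $z=0$. For $g\in H_{\GL_k\times T}$, put $E_{k,g}=g\cap[\mathfrak M_k]$.

\begin{lemma}[cf.\ \cite{JN}]\label{l:gen}
The classes $E_{k,g}$ generate $\mathcal H$.
\end{lemma}
\begin{proof}
Stratify $\mathfrak C_k$ by the Jordan type of $z$. We record the type by the dimension vectors $k^1,\dots,k^s$ of the spaces $K^m=\ker z^m/\ker z^{m-1}$. If $\cT$ is a tuple of torsion modules of this type, the stratum $S$ is the vector bundle $\bigoplus_a\Hom_{\C[z]}(\cT_i,\cT_j)$ over $B\mathrm{Aut}(\cT)$.

Since $\dim\Hom_{\C[z]}(\cT_i,\cT_j)=\sum_mk_i^mk_j^m$, the stack $S$ is smooth of dimension $\sum_m\dim\mathfrak M_{k^m}$. The reductive quotient of $\mathrm{Aut}(\cT)$ is the product of the general linear groups of the spaces $K_i^m/zK_i^{m+1}$. So $H^{\BM}_T(S)$ is spanned by the classes $\prod_mg_m(K^m)\cap[S]$.

Consider the product $E_{k^1,g_1}*\cdots*E_{k^s,g_s}$. It is the pushforward of $\prod_m g_m$ times the virtual class of the stack of flags of subobjects $\cT^1\subset\dots\subset\cT^s$, with steps $k^m$ and with $z\cT^m\subset\cT^{m-1}$. This stack is cut out of a smooth stack by the equations saying that the arrows commute with $z$. Its virtual dimension is $\sum_m\dim\mathfrak M_{k^m}$.

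The product is supported on the closed substack $D$ where $\dim\ker z^m\ge k^1+\dots+k^m$ for all $m$, and $S$ is open in $D$. Over $S$ the flag is unique, namely $\cT^m=\ker z^m$, and the flag stack has its expected dimension. So the product restricts on $S$ to a positive multiple of $\prod_mg_m(K^m)\cap[S]$.

The lemma follows by induction on $D$, using the exact sequences $H^{\BM}_T(D\setminus S)\to H^{\BM}_T(D)\to H^{\BM}_T(S)$.
\end{proof}

\begin{lemma}\label{l:theta}
We have $\theta(E_{k,g})=M^+_{k,g}$. The element $E_{k,g}$ acts on $H_T(\QM_d,\varphi_d)$ by the class $(-1)^{(d+v)^T\sQ k}g(K)\,\sa^+$.
\end{lemma}
\begin{proof}
The map $\theta$ of \cite[\S3.1.2]{BT} has two steps. The first is smooth pullback to the space of triples consisting of a quotient $q\colon V[[z]]\to\cT$, arrows $\gamma_a\colon\cT_i\to\cT_j$, and an element $n\in N[[z]]$. The second is the refined Gysin map for the section
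\[
(q_jn_a-\gamma_aq_i)_a\in\bigoplus_a\Hom(V_i,\cT_j).
\]
The preimage of $\mathfrak M_k$ under the first step is a vector bundle over the orbit $\mathrm{Gr}^{\lambda_k}$, and is empty unless $k\le v$. On it the section is fibrewise linear and surjective, with kernel $\mathcal R_{\lambda_k}$. This proves the first claim.

Under dimensional reduction, $E_{k,g}$ becomes the pushforward of $g$ from the smooth substack of representations of the tripled quiver on which the tripling loops vanish. The Hall action is smooth pullback followed by proper pushforward along the ambient correspondence \cite[\S1.4.3]{BT}. It is twisted by $(-1)^{(d+v)^T\sQ k}$ \cite[\S1.4.6]{BT}. Near the critical locus, the preimage of that substack in the ambient correspondence is $L^q$. Smooth base change gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(1)]
By Lemma~\ref{l:theta}, Theorem~\ref{A} and \eqref{e:mono}, the two actions of $\mathcal H$ agree on every $E_{k,g}$. By Lemma~\ref{l:gen}, they agree on $\mathcal H$.
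\end{proof}

\subsection{Extension to the shifted Yangian}
The algebra $\mathbf Y$ is generated by elements $e_{i,s}$ and $f_{i,s}$, and by the coefficients of monic series $h_i(u)$. We recall their action and their images from \cite[\S\S1.4.4, 1.4.5, 3.1.4]{BT}.

Take $k=\delta_i$. Let $\mathfrak P\subset L^q$ be the locus where the loops of the doubled quiver at $i$ vanish on the line $K$. Let $\gamma_i\in H_T$ be the product of the weights of these loops. Then
\begin{align*}
e_{i,s}&\ \text{ acts by }\ (-1)^{(d+v)^T\sQ\delta_i}\,c_1(K)^s\,[\mathfrak P],
&\phi(e_{i,s})&=\gamma_i\,M^+_{\delta_i,c_1^s},\\
f_{i,s}&\ \text{ acts by }\ \varsigma_i(-1)^{\delta_i^T\sQ(d+\delta_i)}\,c_1(K)^s\,[\mathfrak P]^t,
&\phi(f_{i,s})&=\varsigma_i\gamma_i\,M^-_{\delta_i,c_1^s}.
\end{align*}
The series $h_i(u)$ acts by a ratio of Chern polynomials of the fibres $\cV_j|_0$. The map $\phi$ sends it to the same ratio in $H_{G\times T}$.

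Three normalizations are involved here.
\begin{itemize}
\item We linearize $U$ so that $K\cong\cV/\cV'$ equivariantly. Another choice would shift the spectral parameter in one model and not in the other.
\item In \cite{BT} the sign twist is written only for $e_{i,s}$. The dependence on $d$ of the sign of $f_{i,s}$ is then dictated by the relation for $[e,f]$. Indeed, the product of the two signs must vary as $(-1)^{\delta_i^T(\sQ+\sQ^T)d}$, like the sign $(-1)^{t_i}$ of \cite[\S1.4.5]{BT}.
\item The remaining constant $\varsigma_i=\pm1$ is fixed by that same relation, with $h_i(u)$ monic. The formula for $\phi(h_i(u))$ printed in \cite[\S3.1.4]{BT} has a constant prefactor. It must be dropped for the series to be monic, and its sign is absorbed in $\varsigma_i$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
The locus $\mathfrak P$ is the transverse zero locus in $L^q$ of a section of a trivial bundle with equivariant Euler class $\gamma_i$. By (A1) and (A3), the classes $[\mathfrak P]$ and $[\mathfrak P]^t$ push forward to $\gamma_i\sa^+$ and $\gamma_i\sa^-$. Theorem~\ref{A} and \eqref{e:mono} now show that $e_{i,s}$ and $f_{i,s}$ act as their images under $\phi$.

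The subalgebra $H_{G\times T}\subset\mathcal C_{G,N}$ acts by the characteristic classes of $\cV|_0$. These commute with $\Phi_d$, because $\Phi_d$ is a map of sheaves on $\QM_d$. So the two actions of $h_i(u)$ agree as well.
\end{proof}

\paperpart{PART 3. DIMENSIONAL REDUCTION}

\section{Reduction to based maps to $N/G$}

\subsection{Homology of half-spaces}
For a function $g$ on a quotient stack $S$ of finite type, put
\[
\sH(S,g)=H^{\BM,T}(\{\re g\le0\})=H_T\big(S,R\Gamma_{\{\re g\le0\}}\omega_S\big).
\]
These groups have long exact sequences for open-closed decompositions. Restricting the sheaf to $g^{-1}(0)$ gives a map
\[
\mathrm{res}\colon\sH(S,g)\to H_T(S,\varphi_g\omega_S),
\]
which commutes with smooth pullback, proper pushforward and Gysin maps. A closed real half-space has no Borel--Moore homology. Hence:
\begin{equation}\label{e:van}
\text{$\sH(S,g)=0$ if $S$ is an affine bundle and $g$ is nonconstant and affine on each fibre.}
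\end{equation}

Let $M$ be the model of a chart of rank $r$. On $P\times_BZ$ the potential is pulled back from a function $\psi$ on $Z$, and $\psi$ does not depend on the chart. For $\cE=\cN^*$, the residue theorem in the \v Cech chart gives $\psi=\langle y,n_1\rangle$.

Pulling back to $P\times_BZ$ and pushing forward to $M$ defines a map
\[
\dr\colon\sH(Z,\psi)\to\sH(M,W).
\]
It is an isomorphism, by \eqref{e:van} applied over $P^\vee\setminus Z$. Put $\mathsf r=(-1)^r\,\mathrm{res}\circ\dr$.

The map $\mathsf r$ commutes with $\kappa$. Indeed, for the projection $\mathsf p$ from a sum of two charts, $[\mathsf p]^t$ is a smooth pullback followed by a closed pushforward. So it carries the map $\dr$ of the summand to the map $\dr$ of the sum. The sign $(-1)^r$ cancels the sign in Lemma~\ref{l:stab}.

\subsection{Two consequences of stability}
\begin{lemma}\label{l:HN}
Let $B\supset B_d$ be a finite type open union of splitting strata of $\Bun_d$. Then restriction $\sH(Z_d|_B,\psi)\to\sH(Z_d|_{B_d},\psi)$ is an isomorphism.
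\end{lemma}
\begin{proof}
Over a stratum, $Z_d$ is a torsor under the vector bundle $H^0(\cN(-\infty))$ on a closed substack. By \eqref{e:van}, it is enough to show that $\psi$ is nonconstant on its fibres outside $B_d$.

Let $\cV^+\ne0$ be the sum of the positive degree summands of $\cV$, and let $V^+$ be its fibre at $\infty$. It vanishes at the frozen vertices. Every section $n$ preserves $\cV^+$, so $x$ preserves $V^+$.

The bundle $\sHom(\cV_i/\cV_i^+,\cV_j^+(-\infty))$ is globally generated. So we can vary $n_1$ by any element of $\bigoplus_a\Hom(V_i/V_i^+,V_j^+)$. If $\psi$ were constant on the fibre, $y$ would preserve $V^+$ too. This contradicts the stability of $\xi$.
\end{proof}

Accordingly we define $\sH(Z_d,\psi)$, the right side of Theorem~\ref{C}, as the limit of this constant system.

\begin{lemma}\label{l:res}
The map $\mathrm{res}$ is an isomorphism for the quiver model $M^q_d$.
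\end{lemma}
\begin{proof}
Choosing the splitting $F=U\oplus V$ replaces $M_d^q$ by an affine bundle $M^\circ$ over it, which changes neither group. The space $M^\circ$ is open in the smooth variety $M^{ss}$ of semistable triples $(\beta,\eta,n)$ modulo $\GL(U)$, and it contains the critical locus. Semistability means that no proper subspace of $F$ containing $V$ is invariant under $\beta$, $\eta$ and $n$.

\emph{Step 1: $\sH(M^{ss},W)=\sH(M^\circ,W)$.} Stratify the complement of $M^\circ$ by the dimension vector of $F_0=\C[\beta]V\subsetneq F$. On a stratum, translate the components of $\eta$ and $n$ by maps $\delta\eta,\delta n\colon F/F_0\to F_0$. Any $\beta$-invariant subspace containing $V$ contains $F_0$, so these translations preserve semistability. They make the stratum an affine bundle.

We have $\tr\delta n[\beta,\delta\eta]=0$. So $W$ is affine on the fibres, with linear part
\[
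\tr\delta n[\beta,\eta]-\tr\delta\eta[\beta,n].
\]
Suppose that this vanishes on some fibre. Then $[\beta,\eta]$ and $[\beta,n]$ preserve $F_0$. Since $\eta$ and $n$ preserve $V$, induction on $s$ shows that they map $\beta^sV$ into $F_0$. So $F_0$ is invariant, which is impossible. By \eqref{e:van}, every stratum contributes zero.

\emph{Step 2: $\mathrm{res}$ is an isomorphism for $M^{ss}$.} We may forget the $T$-action. The variety $M^{ss}$ is projective over the affine quotient $S$. Scaling $\beta$ gives a $\C^*$-action that contracts $S$ onto its fixed locus $S_0$. The potential has weight one, so $S_0\subset W^{-1}(0)$.

Let $\mathcal G$ be the pushforward to $S$ of $R\Gamma_{\{\re W\le0\}}\omega$. It is $\mathbb R_{>0}$-equivariant. By the contraction principle \cite[Prop.~3.7.5]{KS}, both $R\Gamma(S,\mathcal G)$ and $R\Gamma(W^{-1}(0),\mathcal G)$ restrict isomorphically to $R\Gamma(S_0,\mathcal G)$. By proper base change, the map between these two complexes is $\mathrm{res}$.
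\end{proof}

\subsection{Proof of Theorem~\ref{C}}
By Lemma~\ref{l:res}, $\mathsf r$ is an isomorphism in the quiver chart, and hence in every chart over $B_d$. By Lemma~\ref{l:HN}, it remains an isomorphism for \v Cech charts over the larger bases $B$, because the critical locus lies over $B_d$. It raises cohomological degree, with $\varphi_W\omega_M=\varphi_M[\dim M]$, so that $H^{\BM}_{\dim M-2r-j}$ goes to $H^j(\varphi_M)$. Finally,
\[
\dim M-2r=\rk P^\vee-\rk P=-\chi(\cE(-\infty))=\deg\cN .
\]

We turn to the operators. Fix a base $B'\subset\Bun_{d+k}$ as in Lemma~\ref{l:HN}. Enlarge $\mathsf B$ to the Grassmannian bundle of all modifications $\cV\supset\cV'$ with $\cV'\in B'$. Choose $B\subset\Bun_d$ containing all these $\cV$.

Inside $Z_d\times_{\Bun_d}\mathsf B$, the locus $Z^+$ where $n$ is also a section of $\cN'$ is the zero locus of a section of the vector bundle $\cN/(\cN\cap\cN')$. It is closed in $Z_{d+k}\times_{\Bun_{d+k}}\mathsf B$, and its two functions $\psi$ agree. The raising operator of the theorem is the composition of smooth pullback to $\mathsf B$, the refined Gysin map to $Z^+$, multiplication by $g(K)$, and proper pushforward to $Z_{d+k}|_{B'}$.

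Use the single bundle $\cE'(m\cdot0)$ as a chart for all three of $\cE$, $\cE^+$ and $\cE'$. The three models then have the same space $P$, and $M\supset M^+\subset M'$. By Lemma~\ref{l:coul} and Proposition~\ref{p:indep}, the class $\sm^+$ is the Gysin map to $M^+$ followed by pushforward to $M'$.

The subbundle $P^{+\vee}\subset P^\vee$ is cut out transversally by a section of $(\cE^+/\cE)^*=\cN/(\cN\cap\cN')$. On $Z$ this is the section defining $Z^+$. So each step commutes with $\dr$ by base change, and also with $\mathrm{res}$. The three signs $(-1)^r$ are equal. By \eqref{e:mono}, $\mathsf r$ intertwines the raising operator with $M^+_{k,g}$. The argument for $M^-_{k,g}$ is the same, with $\cV$ and $\cV'$ exchanged. \qed

\appendix
\section{Sheaf operations}\label{app}

We use the description $\varphi_W\mathcal G=(R\Gamma_{\{\re W\le0\}}\mathcal G)|_{W^{-1}(0)}$ of vanishing cycles \cite[Ex.~VIII.13]{KS}, and the Thom--Sebastiani isomorphism of \cite{M}. Given maps $M_1\xleftarrow{p}L\xrightarrow{q}M_2$, a \emph{class} on $L$ from $\mathcal G_1$ to $\mathcal G_2$ is a cohomological correspondence $p^*\mathcal G_1\to q^!\mathcal G_2$ \cite[Exp.~III]{SGA5}. Classes compose on fibre products and push forward along proper maps of correspondences. They act on cohomology when $q$ is proper. The following facts are standard.

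\begin{enumerate}
\item[(A1)] Suppose that $W_1p=W_2q$. The natural maps $p^*\varphi\to\varphi p^*$ and $\varphi q^!\to q^!\varphi$ turn a class from $\mathcal G_1$ to $\mathcal G_2$ into a class from $\varphi_{W_1}\mathcal G_1$ to $\varphi_{W_2}\mathcal G_2$. This respects composition and proper pushforward, because these maps are built from base change transformations, which are compatible with pasting of Cartesian squares.

\item[(A2)] Suppose that each $\mathcal G_i$ is supported on a closed substack $X_i$. Then classes on $L$ are the same as classes on $p^{-1}X_1\cap q^{-1}X_2$. Indeed, the complex $R\mathcal Hom(p^*\mathcal G_1,q^!\mathcal G_2)$ is supported there. In particular, a class is determined by its restriction to any neighbourhood of this locus.

\item[(A3)] Suppose that $M_1$, $M_2$ and $L$ are smooth. The fundamental class of $L$ is a class between the constant sheaves, in either direction. We write $[L]$ and $[L]^t$ for the results of applying (A1). The class $[L]$ acts by the usual pullback and pushforward in critical cohomology. If two such correspondences meet transversally, the composition of their classes is the class of their fibre product.

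\item[(A4)] Vanishing cycles commute with both $*$-pullback and $!$-pullback along smooth maps, compatibly with the classes of (A3). In particular, the isomorphisms $\kappa$ commute with smooth base change.
\end{enumerate}

\end{document}
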